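\documentclass{lmcs}

\usepackage{hyperref,amsmath,amssymb}
\theoremstyle{plain}

\newcommand{\Min}{\mathrm{Min}}
\newcommand{\Max}{\mathrm{Max}}
\newcommand{\source}{\mathsf{source}}
\newcommand{\target}{\mathsf{target}}
\newcommand{\col}{\mathsf{col}}
\newcommand{\Inf}{\mathsf{Inf}}
\newcommand{\vphi}{\varphi}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PN}{\mathcal{P}(\mathbb{N})}
\newcommand{\ask}{\mathsf{ask}}
\newcommand{\refused}{\mathsf{refused}}
\newcommand{\pass}{\mathsf{pass}}
\newcommand{\reset}{\mathsf{reset}}
\newcommand{\test}{\mathsf{test}}

\begin{document}

\title[Forgetful Determinacy of Borel Muller Games]{Forgetful Determinacy of Borel Muller Games with Mildly Growing Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent We study the memory needed in two-player zero-sum games on arbitrary, possibly infinite, graphs. Edges carry marks from a countable set, and the payoff is a finite-valued Borel function of the set of marks seen infinitely often. With finitely many marks these are Muller games, where finite memory suffices by the forgetful determinacy theorem of Gurevich and Harrington. With countably many marks, the payoffs range over the whole Borel hierarchy. We obtain the following results.
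\begin{itemize}
\item For every function $g$ tending to infinity, both players have optimal strategies that use a step counter and at most $g(n)$ memory states at step $n$. The memory structure depends neither on the graph nor on the payoff. The same rate suffices for all Borel combinations of prefix-independent $\omega$-regular conditions.
\item The condition $g\to\infty$ is necessary, already in a game on the binary tree with five states and three priorities. This refutes the finite-memory conjecture of Boja\'nczyk, Casares, Manthe and Parys (2026).
\item If each edge has one mark, then no step counter is needed: it suffices to remember the order of the first and the last occurrences of the marks. The last occurrences alone do not suffice.
\end{itemize}
Thus, the exact barrier for these games lies between bounded and unbounded memory. The upper bounds come from a lifting theorem, adapted from Moschovakis's third periodicity theorem, which reduces memory bounds in two-player games to a property of sequences of plays.
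\end{abstract}

\maketitle

\section{Introduction}

Infinite-duration games on graphs are a common tool of controller synthesis and of automata theory. Two players, Max and Min, move a token along the edges of a directed graph, called an \emph{arena}. The owner of the current node chooses the next edge. Edges are colored, and a \emph{payoff function} assigns a value to the resulting infinite sequence of colors. Max wants this value to be large, and Min wants it to be small.

A central question about these games is how much the players must remember in order to play optimally. In synthesis, this is the size of the controller. In automata theory, a bound on the memory is what allows one to complement tree automata. In both areas one looks for theorems that bound the memory for a large class of payoff functions at once.

For finite arenas, such bounds come from \emph{one-to-two-player lifting}. Gimbert and Zielonka~\cite{GZ} showed that if both players can play positionally when they are alone, then they can do so against each other. Bouyer et al.~\cite{BLORV} extended this to any fixed finite memory structure. Kozachinskiy~\cite{Koz} allowed the memory to grow with the size of the arena and found where lifting stops: sublinear growth in one-player games gives finite memory in two-player games, and linear growth does not.

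In this paper we find a barrier of this kind for infinite arenas. There the size of the arena is not a useful parameter, so we let the memory grow with the length of the play.

\subsection{Forgetful determinacy}

The basic memory bound for infinite arenas is the \emph{forgetful determinacy} theorem of Gurevich and Harrington~\cite{GH}, which extends the result of B\"uchi and Landweber~\cite{BL} for finite arenas. Assume that there are finitely many colors and that the winner depends only on which of them are seen infinitely often. Then the winner needs to remember only the order in which the colors were last seen. This order is called the \emph{latest appearance record}. It follows that every $\omega$-regular objective is determined with finite memory. Conversely, Bouyer, Randour and Vandenhove~\cite{BRV} showed that if one finite automaton reading colors serves as the memory of both players in all arenas, then the objective is $\omega$-regular.

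A natural way to go further is to let the payoff depend on countably many events. Let every edge carry a set of \emph{marks}, which are natural numbers. A \emph{Borel Muller payoff} is a Borel function, with finitely many values, of the set of marks seen infinitely often. The games are determined by Martin's theorem~\cite{Martin}, but this theorem gives no bound on the memory. Two special cases have received attention.

The first is when every edge has one mark. Gr\"adel and Walukiewicz~\cite{GW} showed that the min-parity condition over $\N$ is positionally determined, while the max-parity condition needs infinite memory. Gr\"adel and Kaiser~\cite{GK} asked what kind of memory is needed for such games, and gave an answer for several classes of conditions.

The second is the class of \emph{Muller--Borel games} of Boja\'nczyk, Casares, Manthe and Parys~\cite{BCMP}. In such a game the set of nodes is $\{0,1\}^*\times Q$ for a finite set $Q$ of states, and every edge goes from some $(v,q)$ to some $(v0,q')$ or $(v1,q')$. A play starts at the root and traces a branch of the binary tree. The winning condition is a finite Boolean combination of conditions ``state $q$ is seen infinitely often'' and ``the branch belongs to the Borel set $B$''. Boja\'nczyk et al.\ conjectured that the winner always has a finite-memory strategy, of size computable from $|Q|$. They showed that this would imply Shelah's conjecture on the decidability of monadic logic with Borel sets of branches. For games in which the states matter only through the greatest \emph{priority} seen infinitely often, they proved that two memory states suffice when there are two priorities. For three priorities, they proved that the memory has to grow with $|Q|$.

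\subsection{Our results}

We say that a strategy uses $g(n)$ states if, after $n$ steps, it knows the number $n$, the current node, and one of at most $g(n)$ memory states. A structure maintaining these states is called a \emph{clocked skeleton}. In Muller--Borel games the clock gives nothing extra, since $n$ is the depth of the current node. In general, it is needed in order to speak of slow growth: if an ordinary automaton reaches at most $n$ states within $n$ steps, then it has only finitely many reachable states.

Our main result is that any unbounded growth is enough.

\begin{thm}\label{thm:main}
Let $g\colon\N\to\mathbb{Z}^+$ tend to infinity. There exists a clocked skeleton $\mathcal{M}$ with at most $g(n)$ states at step $n$ such that, for every Borel Muller payoff, every arena has a uniform equilibrium of two $\mathcal{M}$-strategies.
\end{thm}

There is no restriction on the cardinality of the arena, on its degree, or on the Borel rank of the payoff. For a real-valued Borel function of the set of marks seen infinitely often, one can apply the theorem to each threshold. Hence any bound that a player can guarantee from a node can be guaranteed by an $\mathcal{M}$-strategy.

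The theorem extends from marks to events recognized by finite automata. A language $L\subseteq C^\omega$ is \emph{prefix-independent} if adding or removing a finite prefix never changes membership in $L$.

\begin{cor}\label{cor:regular}
Let $C$ be finite, and let $L_0,L_1,\ldots\subseteq C^\omega$ be prefix-independent $\omega$-regular languages. Let $\vphi(\gamma)$ be a finite-valued Borel function of the set $\{j\mid\gamma\in L_j\}$. Then for every $g\colon\N\to\mathbb{Z}^+$ tending to infinity there is a clocked skeleton $\mathcal{M}$ over $C$, with at most $g(n)$ states at step $n$, such that every arena has a uniform equilibrium of two $\mathcal{M}$-strategies w.r.t.~$\vphi$.
\end{cor}

This covers the whole $\sigma$-algebra generated by the prefix-independent $\omega$-regular languages. It contains finitary parity conditions, conditions such as ``the blocks of $a$'s have bounded length'' and ``their lengths tend to infinity'', and every Borel property of the set of factors that occur infinitely often.

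In a one-player game with a fixed initial node, the clock alone is enough, because the player only has to follow one optimal path. With two players, the growth in Theorem~\ref{thm:main} cannot be avoided.

\begin{thm}\label{thm:sharp}
There is a Muller--Borel game with five states and three priorities which is won by Max and has the following property. If a winning strategy of Max uses at most $g(n)$ states at step $n$, then $g(n)\to\infty$. This holds even if the memory may read edges, and not only their colors.
\end{thm}

In particular, neither player has a finite-memory winning strategy in this game, so the conjecture of~\cite{BCMP} is false. The two theorems give its exact replacement.

\begin{cor}\label{cor:tree}
Let $g\colon\N\to\mathbb{Z}^+$. The winner of every Muller--Borel game has a winning strategy with at most $g(n)$ memory states at depth $n$ if and only if $g(n)\to\infty$.
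\end{cor}

Finally, we give a version without a clock, which directly extends the theorem of Gurevich and Harrington. Given a finite sequence of marks, its latest appearance record is obtained by keeping only the last occurrence of each mark. Its \emph{first-and-latest appearance record} is obtained by keeping the first and the last occurrence of each mark. For example, $2\,7\,2\,7\,5\,2$ has records $7\,5\,2$ and $2\,7\,7\,5\,2$.

\begin{thm}\label{thm:flar}
Consider arenas in which every edge has exactly one mark.
\begin{itemize}
\item \textbf{(a)} For every Borel Muller payoff, every such arena has a uniform equilibrium in which the moves depend only on the current node and the first-and-latest appearance record.
\item \textbf{(b)} This is false for the latest appearance record.
\end{itemize}
\end{thm}

\subsection{Other related works and concluding remarks}

Our method comes from descriptive set theory. The two-board games of Section~\ref{sec:lifting}, and the way their strategies are chained, are taken from the proof of Moschovakis's third periodicity theorem~\cite[Section 6E]{Mos}. Lemma~\ref{lem:scale} is the standard construction of a scale on a Borel set. Moschovakis's argument compares whole plays using a fixed list of norms. The new step is to compare only the futures of plays, using a list of norms that is rearranged like a latest appearance record. The list then becomes the memory of the strategy.

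Ohlmann~\cite{Ohl} characterized positionality over infinite arenas by universal graphs. Casares and Ohlmann~\cite{CO} characterized bounded memory for Boolean combinations of $F_\sigma$ objectives, and Sun~\cite{Sun} proved that countable unions of prefix-independent positional $\mathbf{\Pi}^0_3$ objectives are positional. Strategies with a step counter were studied by Bose et al.~\cite{Bose} for quantitative objectives.

Corollary~\ref{cor:regular} does not extend to all prefix-independent Borel payoffs. Suppose that in round $j$ Min writes $j$ bits, then Max writes $j$ bits, and Max has to copy Min in all but finitely many rounds. With separators between the words, this is a prefix-independent $F_\sigma$ condition. Max needs $2^j$ states in almost every round $j$, and this round ends after $O(j^2)$ steps. We leave open whether Corollary~\ref{cor:regular} has a converse in the style of~\cite{BRV}, for instance for prefix-independent objectives with a neutral letter. We do not address Shelah's conjecture itself.

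\bigskip

\textbf{Organization of the paper.} Section~\ref{sec:prel} contains definitions. Section~\ref{sec:over} states two technical theorems and derives Theorems~\ref{thm:main} and~\ref{thm:flar}(a) from them. The technical theorems are proved in Sections~\ref{sec:lifting} and~\ref{sec:records}, and Corollary~\ref{cor:regular} in Section~\ref{sec:regular}. Section~\ref{sec:sharp} proves Theorem~\ref{thm:sharp}, Corollary~\ref{cor:tree} and Theorem~\ref{thm:flar}(b).

\section{Preliminaries}\label{sec:prel}

\textbf{Notation.} We work in ZFC. We write $\N=\{0,1,\ldots\}$ and $\mathbb{Z}^+=\N\setminus\{0\}$. Sequences are indexed from $0$. The prefix of $\gamma$ of length $n$ is $\gamma_{<n}$, and the remaining suffix is $\gamma_{\ge n}$. The empty word is $\varepsilon$. We well-order $\N\cup\{\infty\}$ in the usual way and put $\min\varnothing=\infty$. The set $\PN$ of subsets of $\N$ has the Cantor topology: $X_n\to X$ if, for each $i$, the sets $X_n$ and $X$ agree on $i$ for all large $n$.

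\subsection{Arenas and strategies}

The set $C$ of colors is a subspace of $\PN$, and the elements of a color are its \emph{marks}. Any countable set can be used for the marks in place of $\N$. An abstract finite set of colors is identified with a set of singletons.

\begin{defi}
An \textbf{arena} is a tuple $\mathcal{A}=\langle V,V_\Max,V_\Min,E,\source,\target,\col\rangle$, where $V=V_\Max\sqcup V_\Min$ and $E$ are arbitrary sets, $\source,\target\colon E\to V$, $\col\colon E\to C$, and each node is the source of some edge.
\end{defi}

A \emph{path} is a finite or infinite sequence of edges in which each edge starts where the previous one ends. There is also an empty path at each node. We extend $\source$, $\target$ and $\col$ to paths in the natural way. A \emph{strategy} of a player maps each finite path $h$ ending in a node of this player to an edge leaving $\target(h)$. A path is \emph{consistent} with a strategy if all moves of this player along it are the prescribed ones.

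\subsection{Payoff functions and equilibria}

A \emph{payoff function} is a map $\vphi\colon C^\omega\to\mathcal{W}$, where $\mathcal{W}$ is a finite linearly ordered set. A strategy of Min \emph{guarantees} $w$ from $v$ if $\vphi(\col(x))\le w$ for each infinite path $x$ from $v$ consistent with it. For Max the inequality is reversed. A pair of strategies is a \textbf{uniform equilibrium} if for every node $v$ there is a $w$ that both of them guarantee from $v$. Equivalently, from every node each strategy is a best response to the other.

For $\gamma\in C^\omega$, let $\Inf(\gamma)$ be the set of marks $i$ such that $i\in\gamma_t$ for infinitely many $t$. The map $\Inf$ is Borel. A \textbf{Borel Muller payoff} is a function $\vphi=\psi\circ\Inf$, where $\psi\colon\PN\to\mathcal{W}$ is Borel. Such a function does not depend on finite prefixes.

\subsection{Clocked skeletons}

A \textbf{clocked skeleton} $\mathcal{M}$ consists of finite sets $M_0,M_1,\ldots$, an initial state in $M_0$, and maps $\delta_n\colon M_n\times C\to M_{n+1}$. Reading a word of length $n$ brings it to a state in $M_n$, and $|M_n|$ is its number of states at step $n$. An \emph{$\mathcal{M}$-strategy} is a strategy whose move after $h$ depends only on $|h|$, $\target(h)$ and the state reached on $\col(h)$. In our lower bound we also allow maps $\delta_n\colon M_n\times E\to M_{n+1}$. This includes all finite-memory strategies in the sense of~\cite{BCMP}.

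\subsection{Two classical results}

\begin{thm}[Martin~\cite{Martin}; see {\cite[Theorem 20.5]{Kec}}]\label{thm:martin}
Consider a two-player game of perfect information and length $\omega$, with an arbitrary set of moves. If the winning set is Borel in the product of the discrete topologies, then one of the players has a winning strategy.
\end{thm}

\begin{thm}[Lusin--Souslin; see {\cite[Theorem 13.7, Corollary 15.2]{Kec}}]\label{thm:lusin}
For every Borel set $B$ in a Polish space there are a closed set $K\subseteq\N^\omega$ and a continuous bijection $f\colon K\to B$. The inverse of $f$ is Borel.
\end{thm}

\section{Overviews of the Proofs}\label{sec:over}

\subsection{Theorems \ref{thm:main} and \ref{thm:flar}(a)}

The proofs have two parts. The first removes the opponent and the arena from the problem.

A \emph{ranking} is a Borel map from $C^\omega$ to a countable well-ordered set. A \emph{ranking scheme} assigns a ranking $\rho_u$ to each $u\in C^*$. Informally, $\rho_u$ tells which futures Min prefers after the past $u$, with smaller values being better.

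\begin{defi}\label{def:sound}
A sequence $\gamma^0,\gamma^1,\ldots\in C^\omega$ \textbf{improves towards} $\gamma\in C^\omega$ if for all $n\in\N$ we have
\begin{equation}\label{eq:improve}
\gamma^n_{<n}=\gamma_{<n}\qquad\text{and}\qquad \rho_{\gamma_{<n}}\big(\gamma^{n+1}_{\ge n}\big)\le\rho_{\gamma_{<n}}\big(\gamma^{n}_{\ge n}\big).
\end{equation}
The scheme is \textbf{sound} for $\vphi$ if $\vphi(\gamma)\le\vphi(\gamma^0)$ whenever $\gamma^0,\gamma^1,\ldots$ improves towards $\gamma$.
\end{defi}

Soundness is a one-player property. Imagine that Min is alone and has a plan $\gamma^n$ at step $n$. He may replace it by any plan that is no worse in the current ranking, and then he makes one move. Soundness says that even infinitely many replacements cannot make the outcome worse than the original plan. This property lifts to two-player games.

\begin{thm}\label{thm:lifting}
Let $(\rho_u)_{u\in C^*}$ be a ranking scheme which is sound for $\vphi$. Then in every arena Min has a strategy $\tau^*$ such that:
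\begin{itemize}
\item $\tau^*(h)$ depends only on the node $\target(h)$ and the function $\rho_{\col(h)}$;
\item if some strategy of Min guarantees $w$ from a node $v$, then so does $\tau^*$.
\end{itemize}
\end{thm}

The second part constructs a sound scheme with few different rankings. At each moment it tracks only finitely many marks.

\begin{defi}\label{def:schedule}
A \textbf{schedule} assigns a finite set $T(u)\subseteq\N$ of \emph{tracked} marks to each $u\in C^*$, so that $T(\varepsilon)=\varnothing$ and $T(u)\subseteq T(uc)$ for all $c\in C$. We also require that for each $\gamma\in C^\omega$ the set $T_\infty=\bigcup_n T(\gamma_{<n})$ satisfies one of the following:
\begin{itemize}
\item \textbf{(i)} $T_\infty=\N$;
\item \textbf{(ii)} $T_\infty$ is finite, and $\gamma_t\subseteq T_\infty$ for all large $t$.
\end{itemize}
\end{defi}

Introduce formal symbols $F_i$ and $N_i$ for each mark $i$, and $O_T$ for each finite $T\subseteq\N$. We call them \emph{items}. Given a schedule, the \textbf{record} $R(u)$ is a list consisting of the items $F_i,N_i$ for $i\in T(u)$ and the item $O_{T(u)}$. We put $R(\varepsilon)=(O_\varnothing)$. The list $R(uc)$ is obtained from $R(u)$ as follows.
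\begin{enumerate}
\item For each $i\in c\cap T(u)$, in increasing order, remove $N_i$ and append it at the end.
\item If $T(uc)\ne T(u)$, remove $O_{T(u)}$. Then append $F_i$ and $N_i$ for each $i\in T(uc)\setminus T(u)$, in increasing order. Finally, append $O_{T(uc)}$.
\end{enumerate}
So the items $N_i$ form a latest appearance record, while the items $F_i$ are never moved and serve as time stamps.

\begin{thm}\label{thm:records}
For every schedule and every Borel Muller payoff, every arena has a uniform equilibrium in which the move after $h$ depends only on $\target(h)$ and $R(\col(h))$.
\end{thm}

\begin{proof}[Derivation of Theorem \ref{thm:main} from Theorem \ref{thm:records}]
Let $k(n)$ be the largest $k\le n$ such that $(2k+1)!\le g(m)$ for all $m\ge n$. Then $k(0)=0$, and $k(n)$ is non-decreasing and unbounded. Hence $T(u)=\{i\mid i<k(|u|)\}$ is a schedule, always with case (i). Let $M_n$ be the set of all orderings of the $2k(n)+1$ items that are present at step $n$. The update of the record depends only on $n$, the current record and the new color. This gives a clocked skeleton with $(2k(n)+1)!\le g(n)$ states at step $n$, whose state after $u$ is $R(u)$. It depends only on $g$.
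\end{proof}

\begin{proof}[Derivation of Theorem \ref{thm:flar}(a) from Theorem \ref{thm:records}]
Let $C$ be the set of singletons. If $S$ is the set of marks occurring in $u$, put $T(u)=S\cup\{i\mid i<|S|\}$. This is a schedule: case (i) holds if infinitely many different marks occur, and case (ii) holds otherwise.

Consider an occurrence of a mark $i$ in $u$ which is neither its first nor its last one. It does not change the tracked set, so it only moves $N_i$ to the end. The relative order of the other items is unaffected, and $N_i$ will be moved again later. Hence deleting this occurrence does not change $R(u)$. Deleting all such occurrences shows that $R(u)$ is determined by the first-and-latest appearance record of $u$.
\end{proof}

\subsection{Theorem \ref{thm:sharp}}

In each round Min writes a number on the branch. He may then test Max, who accepts or refuses, or he may perform a reset. Acceptances are written on the branch, but refusals and resets are not. If there are infinitely many resets, Max must accept each number only finitely often. If there are finitely many, and the numbers tend to infinity, she must eventually stop refusing.

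Max wins by keeping a threshold which grows with each reset. We show that every winning strategy has to behave somewhat like this. Min can then produce arbitrarily many plays that reach the same node with different thresholds.

\section{Proof of Theorem \ref{thm:lifting}}\label{sec:lifting}

Fix an arena. For an infinite path $x$ and a ranking $\rho$ we abbreviate $\rho(\col(x))$ to $\rho(x)$.

\subsection{Comparing two edges}

Let $\rho$ be a ranking, and let $e,e'$ be edges with the same source. The game $G_\rho(e,e')$ is played by Spoiler and Duplicator on two copies of the arena. They build a \emph{left} path $x$ starting with $e$ and a \emph{right} path $x'$ starting with $e'$. Each round adds one edge to each path, in four phases.
\begin{enumerate}
\item If the right path ends in $V_\Min$, Spoiler extends it.
\item If the left path ends in $V_\Min$, Duplicator extends it.
\item If the left path ends in $V_\Max$, Spoiler extends it.
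\item If the right path ends in $V_\Max$, Duplicator extends it.
\end{enumerate}
All four conditions refer to the endpoints at the start of the round. If a condition fails, the player makes a dummy move. Duplicator wins if $\rho(x)\le\rho(x')$.

The colors of $x$ and $x'$ depend continuously on the play, and $\rho$ is Borel with countably many values. So the winning set is Borel, and the game is determined by Theorem~\ref{thm:martin}. We write $e\preceq_\rho e'$ if Duplicator has a winning strategy. Note that $e\preceq_\rho e$, since Duplicator can copy the moves of Spoiler.

\begin{lem}\label{lem:least}
For every ranking $\rho$ and node $v$ there is an edge $e$ leaving $v$ such that $e\preceq_\rho e'$ for all edges $e'$ leaving $v$.
\end{lem}

\begin{proof}
Otherwise there are edges $e_0,e_1,\ldots$ leaving $v$ such that Spoiler has a winning strategy $S_j$ in $G_\rho(e_j,e_{j+1})$ for each $j$. We build paths $x_j$ starting with $e_j$ so that, for each $j$, the left path $x_j$ and the right path $x_{j+1}$ form a play consistent with $S_j$. All these games are played together, round by round.

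In each round, we first extend all paths that end in $V_\Min$. The path $x_0$ is extended arbitrarily. The path $x_{j+1}$ is extended as $S_j$ prescribes in phase 1, which depends only on the earlier rounds. Now phases 1 and 2 are complete in all games. Then we extend every remaining path $x_j$ as $S_j$ prescribes in phase 3. This completes phases 3 and 4 in all games.

Spoiler wins every game, so $\rho(x_0)>\rho(x_1)>\cdots$. This is impossible in a well-ordered set.
\end{proof}

For each ranking $\rho$ and each $v\in V_\Min$, choose an edge $e(v,\rho)$ as in Lemma~\ref{lem:least}. Define
\[\tau^*(h)=e\big(\target(h),\rho_{\col(h)}\big).\]
The first claim of the theorem holds by definition.

\subsection{Chaining the comparisons}

Let a strategy $\tau$ guarantee $w$ from $v_0$. Take any infinite path $x=e_0e_1\ldots$ from $v_0$ consistent with $\tau^*$. We have to show that $\vphi(\col(x))\le w$. Put $v_n=\source(e_n)$, and let $r_n$ be the ranking $\rho_{\col(x_{<n})}$.

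We construct infinite paths $x^0,x^1,\ldots$ from $v_0$ with the following properties. Here $e'_n$ denotes the edge of $x^n$ with index $n$.
\begin{itemize}
\item The path $x^0$ is consistent with $\tau$.
\item For each $n$ we have $x^n_{<n}=x_{<n}$.
\item For each $n$, the left path $x^{n+1}_{\ge n}$ and the right path $x^n_{\ge n}$ form a play of $G_{r_n}(e_n,e'_n)$ consistent with a winning strategy $D_n$ of Duplicator.
\end{itemize}

Stage $t$ of the construction defines the edge with index $t$ in all paths, and then chooses $D_t$. Before this stage, each path has $t$ edges, the paths $x^n$ with $n\ge t$ coincide with $x_{<t}$, and $D_0,\ldots,D_{t-1}$ are already chosen. The paths $x^n$ with $n>t$ are extended by $e_t$. The others are extended in two passes, which play one more round in each of the games with index less than $t$.

\emph{First pass.} Go through $n=0,1,\ldots,t$ and extend $x^n$ if it ends in $V_\Min$. For $n=0$ use $\tau$. For $n>0$ use the move of $D_{n-1}$ in phase 2. This is possible because phase 1 of that game concerns $x^{n-1}$, which has already been treated.

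\emph{Second pass.} Go through $n=t,t-1,\ldots,0$ and extend $x^n$ if it was not extended in the first pass. For $n=t$ use $e_t$, which is legal because $x^t$ ends in $v_t$. For $n<t$ use the move of $D_n$ in phase 4. This is possible because phases 1 and 2 were completed in the first pass, and phase 3 concerns $x^{n+1}$, which has already been treated.

Now $e'_t$ is defined, and its source is $v_t$. If $v_t\in V_\Min$, then $e_t=e(v_t,r_t)$. If $v_t\in V_\Max$, then $e'_t=e_t$. In both cases $e_t\preceq_{r_t}e'_t$, so we can choose $D_t$. This finishes stage $t$.

Since $D_n$ is winning, $r_n(x^{n+1}_{\ge n})\le r_n(x^n_{\ge n})$ for all $n$. Thus the sequence $\col(x^0),\col(x^1),\ldots$ improves towards $\col(x)$. By soundness, $\vphi(\col(x))\le\vphi(\col(x^0))$. The right-hand side is at most $w$, because $x^0$ is consistent with $\tau$. Theorem~\ref{thm:lifting} is proved.

\section{Proof of Theorem \ref{thm:records}}\label{sec:records}

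Fix a schedule and a Borel Muller payoff $\vphi=\psi\circ\Inf$.

\subsection{The ranking scheme}

The following lemma is the only place where the structure of $\psi$ is analyzed.

\begin{lem}\label{lem:scale}
There are Borel functions $\alpha_0,\alpha_1,\ldots\colon\PN\to\N$ with the following property. Assume that $X_n\to X$, that $\psi(X_n)=w$ for all large $n$, and that for each $i$ the sequence $(\alpha_i(X_n))_n$ is eventually constant. Then $\psi(X)=w$.
\end{lem}

\begin{proof}
For each $w\in\mathcal{W}$, take a closed set $K_w\subseteq\N^\omega$ and a continuous bijection $f_w\colon K_w\to\psi^{-1}(w)$ from Theorem~\ref{thm:lusin}. Let $\alpha_i(X)$ be the $i$th coordinate of $f_{\psi(X)}^{-1}(X)$. Under the assumptions, the points $f_w^{-1}(X_n)$, for large $n$, converge to some $a\in K_w$. By continuity, $X=f_w(a)\in\psi^{-1}(w)$.
\end{proof}

Let $\#_i(\beta)\in\N\cup\{\infty\}$ be the number of colors in $\beta$ that contain $i$. We interpret each item as a ranking:
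\begin{align*}
F_i(\beta)&=\big(\alpha_i(\Inf(\beta)),\ \#_i(\beta)\big),\\
N_i(\beta)&=\min\{t\mid i\in\beta_t\},\\
O_T(\beta)&=\min\{t\mid \beta_t\not\subseteq T\}.
\end{align*}
All tuples are ordered lexicographically. For $u\in C^*$ with $R(u)=(I_1,\ldots,I_\ell)$, put
\[\rho_u(\beta)=\big(\vphi(\beta),I_1(\beta),\ldots,I_\ell(\beta)\big).\]
This is a ranking, and it depends only on $R(u)$.

\begin{prop}\label{prop:sound}
The scheme $(\rho_u)_{u\in C^*}$ is sound for $\vphi$.
\end{prop}

\subsection{Proof of Proposition \ref{prop:sound}}

Let $\gamma^0,\gamma^1,\ldots$ improve towards $\gamma$. The first coordinate of each ranking is $\vphi$, which does not depend on prefixes. So~\eqref{eq:improve} gives $\vphi(\gamma^{n+1})\le\vphi(\gamma^n)$ for all $n$. Hence $\vphi(\gamma^n)$ is eventually equal to some $w\le\vphi(\gamma^0)$. We will show that $\vphi(\gamma)=w$.

Put $R_n=R(\gamma_{<n})$, and let $T_\infty$ be as in Definition~\ref{def:schedule}. Call an item \emph{settled} if, from some step on, it is in the record and is never removed (moving an item to the end counts as removing it). The settled items are:
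\begin{itemize}
\item $F_i$, for $i\in T_\infty$;
\item $N_i$, for $i\in T_\infty\setminus\Inf(\gamma)$;
\item $O_{T_\infty}$, in case (ii).
\end{itemize}

\begin{lem}\label{lem:settled}
For each settled item $I$ and all sufficiently large $p$, the sequence $\big(I(\gamma^n_{\ge p})\big)_n$ is eventually constant.
\end{lem}

\begin{proof}
After $I$ is appended for the last time, no item can enter the part of the record before $I$. Items can only leave this part, and the remaining ones keep their order. So for every sufficiently large $p$, all records $R_n$ with $n\ge p$ begin with the same items $I_1,\ldots,I_m=I$, and none of them is removed while $\gamma_{\ge p}$ is read.

If $N_i$ is among these items, then $i$ does not occur in $\gamma_{\ge p}$. If some $O_T$ is among them, then we are in case (ii) and $T=T_\infty$. In this case we take $p$ so large that all colors of $\gamma_{\ge p}$ are subsets of $T$.

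Define $J(\beta)=(\vphi(\beta),I_1(\beta),\ldots,I_m(\beta))$, and fix $n\ge p$. Since $J$ is an initial part of $\rho_{\gamma_{<n}}$, the inequality in~\eqref{eq:improve} gives
\begin{equation}\label{eq:J}
J(\gamma^{n+1}_{\ge n})\le J(\gamma^n_{\ge n}).
\end{equation}
Let $z=\gamma_p\ldots\gamma_{n-1}$. Both $\gamma^n$ and $\gamma^{n+1}$ begin with $\gamma_{<n}$, so
\[\gamma^n_{\ge p}=z\,\gamma^n_{\ge n},\qquad \gamma^{n+1}_{\ge p}=z\,\gamma^{n+1}_{\ge n}.\]
Prepending $z$ to a sequence does not change $\vphi$ or $\Inf$. It adds the finite constant $\#_i(z)$ to $\#_i$. By the choice of $p$, it adds $|z|$ to each of the items $N_i$ and $O_T$ that occur in $J$. So each coordinate of $J$ is transformed by a strictly increasing map, and the lexicographic order is preserved. Thus~\eqref{eq:J} yields
\[J(\gamma^{n+1}_{\ge p})\le J(\gamma^n_{\ge p})\qquad\text{for all } n\ge p.\]
A non-increasing sequence in a well-ordered set is eventually constant.
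\end{proof}

Next we show that for each $i\in T_\infty$,
\begin{equation}\label{eq:agree}
i\in\Inf(\gamma^n)\iff i\in\Inf(\gamma)\qquad\text{for all large } n.
\end{equation}

Assume first that $i\in\Inf(\gamma)$. By Lemma~\ref{lem:settled} for $F_i$, the sequence $\#_i(\gamma^n_{\ge p})$ is eventually constant for some $p$. Its $n$th term is at least $\#_i(\gamma_p\ldots\gamma_{n-1})$, which tends to infinity. So the constant is $\infty$, and $i\in\Inf(\gamma^n)$ for all large $n$.

Now assume that $i\notin\Inf(\gamma)$. Then $N_i$ is settled. Take $p$ so large that Lemma~\ref{lem:settled} applies and $i$ does not occur in $\gamma_{\ge p}$. Then $N_i(\gamma^n_{\ge p})\ge n-p$, so the eventual value of this sequence is $\infty$. Hence $i\notin\Inf(\gamma^n)$ for all large $n$. This proves~\eqref{eq:agree}.

\emph{Case (i).} Here $T_\infty=\N$, so~\eqref{eq:agree} says that $\Inf(\gamma^n)\to\Inf(\gamma)$. By Lemma~\ref{lem:settled} for $F_i$, each sequence $\alpha_i(\Inf(\gamma^n))$ is eventually constant. Lemma~\ref{lem:scale} gives $\vphi(\gamma)=w$.

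\emph{Case (ii).} Here $O_{T_\infty}$ is settled, and $O_{T_\infty}(\gamma^n_{\ge p})\ge n-p$ for large $p$. By Lemma~\ref{lem:settled}, this value is $\infty$ for all large $n$. So for large $n$, both $\Inf(\gamma^n)$ and $\Inf(\gamma)$ are subsets of the finite set $T_\infty$. By~\eqref{eq:agree} they are eventually equal, and again $\vphi(\gamma)=w$.

Proposition~\ref{prop:sound} is proved.

\subsection{The equilibrium}

Take any arena. By Proposition~\ref{prop:sound} and Theorem~\ref{thm:lifting}, Min has a strategy $\tau^*$, depending only on the node and the record, which guarantees everything that he can guarantee. Exchanging the players and reversing the order on $\mathcal{W}$ gives a strategy $\sigma^*$ of Max with the same properties. The record is the same for both, since it does not depend on the payoff.

For a node $v$, let $w$ be the least value that Min can guarantee from $v$. He cannot force the payoff to be smaller than $w$. By Theorem~\ref{thm:martin}, Max can therefore guarantee $w$ from $v$. So both $\sigma^*$ and $\tau^*$ guarantee $w$ from $v$, and $(\sigma^*,\tau^*)$ is a uniform equilibrium. Theorem~\ref{thm:records} is proved.

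\section{Proof of Corollary \ref{cor:regular}}\label{sec:regular}

Let $\mathcal{D}_j$ be a deterministic Muller automaton for $L_j$, and put $g'(n)=\lfloor\sqrt{g(n)}\rfloor$. Choose steps $s_0<s_1<\cdots$ such that $|\mathcal{D}_0|\cdots|\mathcal{D}_j|\le g'(n)$ for all $n\ge s_j$. We start $\mathcal{D}_j$ at step $s_j$, so that it reads $\gamma_{\ge s_j}$. By prefix-independence, it accepts if and only if $\gamma\in L_j$.

Running these automata in parallel defines a clocked skeleton over $C$. Its set of states $P_n$ is the product of the state sets of the automata with $s_j\le n$, so $|P_n|\le g'(n)$. Let $p_0$ be its initial state.

Given an arena $\mathcal{A}$, define an arena $\mathcal{A}'$ with nodes $(v,n,p)$, where $v\in V$, $n\in\N$ and $p\in P_n$. Such a node has the same owner as $v$. Each edge $e$ leaving $v$ gives an edge from $(v,n,p)$ to $(\target(e),n+1,p')$, where $p'$ is the update of $p$ by $\col(e)$. This edge has a mark $(j,q)$ for each automaton $\mathcal{D}_j$ present in $p'$, where $q$ is its state.

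Paths from $v$ in $\mathcal{A}$ correspond bijectively to paths from $(v,0,p_0)$ in $\mathcal{A}'$. The colors of an infinite path form a word in $L_j$ exactly when the set of $q$ such that $(j,q)$ is seen infinitely often is accepting in $\mathcal{D}_j$. Hence, on these paths, $\vphi$ coincides with a Borel Muller payoff.

Apply Theorem~\ref{thm:main} to $g'$ and $\mathcal{A}'$, and let $M_n$ be the sets of states of the resulting skeleton. The marks of an edge of $\mathcal{A}'$ are determined by $n$, $p$ and $\col(e)$. So the sets $P_n\times M_n$ form a clocked skeleton over $C$, which does not depend on $\mathcal{A}$ and has at most $g(n)$ states at step $n$. With this skeleton both players can follow, in $\mathcal{A}$, their equilibrium strategies from $\mathcal{A}'$. This gives a uniform equilibrium in $\mathcal{A}$.

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

\subsection{The game}

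Let $Q=\{\ask,\refused,\pass,\reset,\test\}$. Max owns the nodes with state $\test$, and Min owns all other nodes. The game starts at $(\varepsilon,\ask)$. For every $v\in\{0,1\}^*$ there are the following edges:
\begin{itemize}
\item from each of $(v,\ask)$ and $(v,\refused)$ to $(v1,\ask)$, $(v0,\pass)$, $(v0,\reset)$ and $(v0,\test)$;
\item from each of $(v,\pass)$ and $(v,\reset)$ to $(v0,\ask)$;
\item from $(v,\test)$ to $(v1,\ask)$ (Max \emph{accepts}) and to $(v0,\refused)$ (Max \emph{refuses}).
\end{itemize}

A play splits into \emph{rounds}. In a round, Min writes $1^\theta0$ for some $\theta\in\N$, called the \emph{number} of the round, and chooses between a pass, a reset and a test. The next edge writes a bit $b$ and ends the round. We have $b=1$ exactly when Min tests and Max accepts. Every branch splits uniquely into blocks $1^\theta0b$, possibly with an unfinished last block $1^\omega$.

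Let $B$ be the set of branches on which some number $\theta$ occurs in infinitely many blocks. Let $B'$ be the set of branches on which some number $\theta$ occurs in infinitely many blocks with $b=1$. Both sets are countable unions of $G_\delta$ sets.

Give priority $3$ to $\reset$, priority $2$ to $\refused$, and priority $1$ to the other states. Max wins if the greatest priority seen infinitely often is
\begin{itemize}
\item $1$; or
\item $2$, and the branch is in $B$; or
\item $3$, and the branch is not in $B'$.
\end{itemize}
This is a Muller--Borel game.

Max wins it by accepting exactly when the number of the round is at least the number of resets so far. Indeed, if there are infinitely many resets, then she accepts each number only finitely often, so the branch is not in $B'$. If there are $t<\infty$ resets and infinitely many refusals, then infinitely many rounds have a number below $t$, so the branch is in $B$.

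\subsection{The lower bound}

Fix any winning strategy $\sigma$ of Max. By a \emph{history} we mean a finite path from $(\varepsilon,\ask)$ which is consistent with $\sigma$ and consists of complete rounds. A \emph{$k$-extension} of a history $h$ is a history obtained from $h$ by adding zero or more rounds, all with numbers at least $k$. It is \emph{quiet} if none of the added rounds is a reset. We say that $h$ is
\begin{itemize}
\item \emph{$k$-compliant} if no quiet $k$-extension of $h$ adds a refusal;
\item \emph{$k$-reluctant} if no $k$-extension of $h$ adds an accepted test with number exactly $k$.
\end{itemize}

\begin{lem}\label{lem:two}
Let $h$ be a history and $k\in\N$. Then
\begin{itemize}
\item \textbf{(a)} some $k$-extension of $h$ is $k'$-compliant for some $k'>k$;
\item \textbf{(b)} some $k$-extension of $h$ is $k$-reluctant.
\end{itemize}
\end{lem}

\begin{proof}
Assume that (a) fails, and put $h_0=h$. Given a $k$-extension $h_j$ of $h$, we know that it is not $(k+j+1)$-compliant. So it has a quiet $(k+j+1)$-extension $h_{j+1}$ that adds a refusal. The limit of these histories has finitely many resets and infinitely many refusals, and its numbers tend to infinity. This play is consistent with $\sigma$ and lost by Max, a contradiction.

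Assume that (b) fails, and put $h_0=h$. Given a $k$-extension $h_j$ of $h$, add to it a reset with number $k$. The result is not $k$-reluctant, so it has a $k$-extension $h_{j+1}$ that adds an accepted test with number $k$. The limit play has infinitely many resets, and its branch is in $B'$. Again Max loses, a contradiction.
\end{proof}

We need two observations. First, $k$-reluctance is preserved by $k$-extensions, and $k$-compliance is preserved by quiet $k$-extensions. Second, a $k$-compliant history can \emph{follow} any finite sequence of blocks $1^\theta0b$ with $\theta\ge k$, meaning that it has a quiet $k$-extension writing exactly these blocks. To obtain it, Min passes when $b=0$ and tests when $b=1$.

\begin{lem}\label{lem:many}
For every $j\ge1$ there are numbers $k_1<\cdots<k_j$ and histories $h_1,\ldots,h_j$, all writing the same word on the branch, such that each $h_i$ is $k_i$-compliant and is $k_l$-reluctant for all $l<i$.
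\end{lem}

\begin{proof}
For $j=1$, apply Lemma~\ref{lem:two}(a) to the empty history. Suppose that the claim holds for $j$. Apply Lemma~\ref{lem:two}(b) and then Lemma~\ref{lem:two}(a), both with $k=k_j$, starting from $h_j$. We obtain a $k_j$-extension $h_{j+1}$ of $h_j$ which is $k_j$-reluctant and is $k_{j+1}$-compliant for some $k_{j+1}>k_j$. For $l<j$, it inherits $k_l$-reluctance from $h_j$.

All blocks added in this extension have numbers at least $k_j$. So each of $h_1,\ldots,h_j$ can follow them. Replace these histories by the resulting quiet extensions. By the first observation, they keep all the required properties.
\end{proof}

Now let $\sigma$ be based on a clocked skeleton which may read edges and has at most $g(n)$ states at step $n$. Fix $j$, take $h_1,\ldots,h_j$ from Lemma~\ref{lem:many}, and let $n\ge|h_1|+k_j+2$. Add to each $h_i$ a pass with number $n-|h_1|-2\ge k_j$. We obtain $j$ histories of length $n$, with the same compliance and reluctance properties, which end in the same node $(v,\ask)$.

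Take any $l<i$, and let Min continue both the $l$th and the $i$th history by a test with number $k_l$. Up to the move of Max, the same edges are played in both cases. Max accepts in the first case, by compliance, and refuses in the second, by reluctance. Hence the two histories lead to different memory states at step $n$. So $g(n)\ge j$ for all large $n$. Since $j$ was arbitrary, Theorem~\ref{thm:sharp} is proved.

\subsection{Proof of Corollary \ref{cor:tree}}

The ``only if'' part is Theorem~\ref{thm:sharp}. For the ``if'' part, take any Muller--Borel game and use $Q\sqcup\{0,1\}^*$ as the set of marks. Let each edge into $(v,q)$ carry $q$ and all prefixes of $v$. The marks seen infinitely often are the states seen infinitely often and the finite prefixes of the branch.

The sets of marks $X$ for which $X\cap\{0,1\}^*$ is the set of finite prefixes of a branch form a closed set, and on this set the branch depends continuously on $X$. So the winning condition is a Borel Muller payoff with two values. Theorem~\ref{thm:main} applies, and the step number is the depth of the current node.

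\subsection{Proof of Theorem \ref{thm:flar}(b)}

Take the game of this section. Replace each edge into $(v,q)$ by a path with one mark per edge, whose inner nodes have out-degree $1$. The path first shows the mark $q$, if $q\in\{\reset,\refused\}$, and then shows all prefixes of $v$ in the order of increasing length. As in the previous proof, the winning condition is a Borel Muller payoff. Max still wins from $(\varepsilon,\ask)$.

Whenever the token reaches $(v,\test)$, the latest appearance record is a word $z$ followed by the prefixes of $v$ in the order of increasing length. Here $z$ is the latest appearance record of the marks $\reset$ and $\refused$. There are five possible words $z$, and they are maintained by an automaton reading the edges of the original game. So a winning strategy depending only on the node and the latest appearance record would give a winning strategy with five memory states in the original game. This contradicts Theorem~\ref{thm:sharp}.

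\begin{thebibliography}{99}

\bibitem{BCMP} M.~Boja\'nczyk, A.~Casares, S.~Manthe, and P.~Parys. Automata for MSO over infinite trees with quantification over Borel sets of branches. arXiv:2611.10136, 2026.

\bibitem{Bose} S.~Bose, R.~Ibsen-Jensen, D.~Purser, P.~Totzke, and P.~Vandenhove. The power of counting steps in quantitative games. In \emph{CONCUR}, 2024.

\bibitem{BLORV} P.~Bouyer, S.~Le~Roux, Y.~Oualhadj, M.~Randour, and P.~Vandenhove. Games where you can play optimally with arena-independent finite memory. \emph{Logical Methods in Computer Science}, 18(1), 2022.

\bibitem{BRV} P.~Bouyer, M.~Randour, and P.~Vandenhove. Characterizing omega-regularity through finite-memory determinacy of games on infinite graphs. \emph{TheoretiCS}, 2, 2023.

\bibitem{BL} J.~R. B\"uchi and L.~H. Landweber. Solving sequential conditions by finite-state strategies. \emph{Transactions of the AMS}, 138:295--311, 1969.

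\bibitem{CO} A.~Casares and P.~Ohlmann. The memory of $\omega$-regular and BC($\Sigma_2^0$) objectives. arXiv:2502.05840, 2025.

\bibitem{GZ} H.~Gimbert and W.~Zielonka. Games where you can play optimally without any memory. In \emph{CONCUR}, 2005.

\bibitem{GK} E.~Gr\"adel and \L.~Kaiser. What kind of memory is needed to win infinitary Muller games? In \emph{Interactive Logic}, Texts in Logic and Games 1. Amsterdam University Press, 2007.

\bibitem{GW} E.~Gr\"adel and I.~Walukiewicz. Positional determinacy of games with infinitely many priorities. \emph{Logical Methods in Computer Science}, 2(4), 2006.

\bibitem{GH} Y.~Gurevich and L.~Harrington. Trees, automata, and games. In \emph{STOC}, 1982.

\bibitem{Kec} A.~S. Kechris. \emph{Classical Descriptive Set Theory}. Springer, 1995.

\bibitem{Koz} A.~Kozachinskiy. One-to-two-player lifting for mildly growing memory. In \emph{STACS}, 2022. arXiv:2104.13888.

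\bibitem{Martin} D.~A. Martin. Borel determinacy. \emph{Annals of Mathematics}, 102(2):363--371, 1975.

\bibitem{Mos} Y.~N. Moschovakis. \emph{Descriptive Set Theory}. Second edition, American Mathematical Society, 2009.

\bibitem{Ohl} P.~Ohlmann. Characterizing positionality in games of infinite duration over infinite graphs. \emph{TheoretiCS}, 2, 2023.

\bibitem{Sun} Y.~Sun. Countable unions of positional $\mathbf{\Pi}^0_3$ objectives and a $\mathbf{\Sigma}^0_4$-complete example. arXiv:2612.00953, 2026.

\end{thebibliography}

\end{document}
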